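\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\newcommand{\SL}{{\text {\rm SL}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The Coefficients That Decide Whether a Modular Form Is Nonnegative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $k \equiv 0 \pmod 4$ be large. We show that the number of Fourier coefficients one must inspect to certify that a modular form of weight $k$ for $\SL_2(\Z)$ has no negative coefficients has exact order $k^{4/3}$. Each of the first $ck^{4/3}$ coefficients is needed. Beyond $Ck^{4/3}$, the first negative coefficient can occur only in short intervals near the points $k^2/(16\pi^2 m)$, $m = 1, 2, \ldots$, and we find the endpoints of these intervals. The case $m=1$ gives the nonnegativity Sturm bound $A(k)$ of Jenkins and Rouse and proves their conjecture that $A(k) = O(k^2)$.
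\end{abstract}

\section{Introduction}

Theta series, and other modular forms
\[
  f(z) = \sum_{n=0}^{\infty} a(n) q^n, \quad q = e^{2\pi i z},
\]
that enumerate arithmetic objects, satisfy $a(n) \geq 0$ for every $n$. In weight $k$ and level one, Sturm's theorem \cite{Sturm} reduces questions about congruences to roughly $k/12$ coefficients. In this paper we ask which coefficients, and how many, are needed to decide nonnegativity.

Let $M_k$ be the space of modular forms of weight $k$ for $\SL_2(\Z)$ with real coefficients. We assume throughout that $k \equiv 0 \pmod 4$, since in other weights only the zero form has nonnegative coefficients. Following Jenkins and Rouse \cite{JR}, let $\cN(f)$ be the index of the first negative coefficient of $f$, or $\infty$ if there is none, and let $A(k)$ be the largest finite value of $\cN$ on $M_k$. The main theorem of \cite{JR} is that for $k \geq 12$,
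\begin{equation}\label{JRthm}
  \frac{(k-1)^2}{16\pi^2} < A(k) \leq \frac{1}{7316} k^4 (\log k + \log\log k)^2.
\end{equation}
Jenkins and Rouse also computed $A(k)$ for $12 \leq k \leq 88$ and conjectured that $A(k) = O(k^2)$. For cusp forms, He and Zhao \cite{HeZhao} had shown that a sign change occurs within $O(k^{2+\epsilon})$ terms; see also \cite{ChoJinLim}. In a related geometric setting, Bruinier and M\"oller \cite{BM} proved that cones generated by coefficient functionals are polyhedral, and Barros, Beri, Flapan and Williams \cite{BBFW} bounded the indices of a set of generators.

The inequality \eqref{JRthm} bounds the largest index that matters. We study all of the indices that matter. Define
\begin{align*}
  \cF_k &= \{ n \geq 1 : \cN(f) = n \text{ for some } f \in M_k \},\\
  \cE_k &= \{ n \geq 1 : a(n) \text{ is the only negative coefficient of some } f = 1 + O(q) \in M_k \}.
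\end{align*}
Then $\cE_k \subseteq \cF_k$ and $A(k) = \max \cF_k$. To prove that a form $1 + O(q)$ has nonnegative coefficients it suffices to check those indexed by $\cF_k$, and any set of indices that suffices for all such forms contains $\cE_k$. The computations in \cite[Section 3]{JR} show that
\[
  \cE_{24} = \{1,2,3,5,6\}, \quad \cE_{28} = \{1,2,4,7,8\}, \quad \cE_{32} = \{1,2,5,9,10\},
\]
so some indices below $A(k)$ can be skipped. Our first result shows that almost all of them can.

\begin{thm}\label{count}
There are absolute constants $c, C > 0$ such that for all large $k \equiv 0 \pmod 4$,
\[
  \{ n : 1 \leq n \leq ck^{4/3} \} \subseteq \cE_k \subseteq \cF_k \quad\text{and}\quad |\cF_k| \leq Ck^{4/3}.
\]
In particular, the polytope of forms $1 + O(q) \in M_k$ with nonnegative coefficients has $\asymp k^{4/3}$ facets.
\end{thm}

Our main result locates the larger elements of both sets. Let $J_\nu$ be the Bessel function and $j_{\nu,i}$ its $i$th positive zero, and put
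\[
  \nu = k-1, \quad X = \frac{\nu^2}{16\pi^2}, \quad \omega_i = \frac{j_{\nu,i}^2}{16\pi^2}, \quad
  \Lambda(x) = \frac{\nu!\, J_\nu(4\pi\sqrt x)}{(2\pi\sqrt x)^{\nu}}.
\]
The function $\Lambda$ is entire, $\Lambda(0) = 1$, and its zeros are the $\omega_i$. For $m \geq 1$, let $\alpha_m = \omega_1/m$ and $I_m = (\omega_1/m, \omega_2/m)$. Define $\beta_m$ and $\gamma_m$ by
\begin{equation}\label{defends}
  \Lambda(m\beta_m) = \Lambda(m(\beta_m+1)), \qquad
  \frac{\Lambda(m(\gamma_m-1))}{\Lambda((m-1)(\gamma_m-1))} = \frac{\Lambda(m\gamma_m)}{\Lambda((m-1)\gamma_m)},
\end{equation}
where $\beta_m$, $\beta_m+1$, $\gamma_m-1$ and $\gamma_m$ are required to lie in $I_m$. We will see that when $mk^{-2/3}$ is small these numbers exist, are unique, and satisfy
\begin{equation}\label{lengths}
  \beta_m - \alpha_m = \frac{k}{8\pi^2 m}\left(1 + O(k^{-1/3})\right), \quad
  \gamma_m - \alpha_m = \frac{k}{8\pi^2\sqrt m}\left(1 + O(m^{1/2}k^{-1/3})\right).
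\end{equation}

\begin{thm}\label{main}
There are absolute constants $\delta, \eta > 0$ such that the following holds for all large $k \equiv 0 \pmod 4$. Let $m_0 = \lfloor \delta k^{2/3} \rfloor$ and $\eps_m = km^{-1/2}\exp(-\eta k m^{-3/2})$.
\begin{enumerate}
\item[(a)] For $1 \leq m \leq m_0$, every integer in $[\alpha_m + \eps_m, \gamma_m - \eps_m]$ belongs to $\cF_k$, and every integer in $[\beta_m + \eps_m, \gamma_m - \eps_m]$ belongs to $\cE_k$.
\item[(b)] Every $n \in \cF_k$ with $n \geq X/m_0$ lies in $[\alpha_m - \eps_m, \gamma_m + \eps_m]$ for some $1 \leq m \leq m_0$. If also $n \in \cE_k$, then $n$ lies in $[\beta_m - \eps_m, \gamma_m + \eps_m]$.
\end{enumerate}
\end{thm}

Note that $X/m_0 \asymp k^{4/3}$. For the intervals beyond $k^{4/3}\log k$, the error $\eps_m$ is smaller than any power of $1/k$. In that range Theorem~\ref{main} decides the membership of every integer that is not extremely close to an endpoint. The first interval alone replaces both sides of \eqref{JRthm}.

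\begin{cor}\label{Ak}
For all large $k \equiv 0 \pmod 4$,
\[
  \lfloor \gamma_1 - ke^{-\eta k} \rfloor \leq A(k) \leq \lfloor \gamma_1 + ke^{-\eta k} \rfloor,
  \quad\text{where}\quad \gamma_1 = \frac{j_{k,1}^2}{16\pi^2} + \frac12 + O\left(\frac1k\right).
\]
In particular $A(k) \sim k^2/(16\pi^2)$. Moreover, if $x/k^{4/3} \to \infty$ and $x/k^2 \to 0$, then each of $\cE_k$ and $\cF_k$ has $(1+o(1))\,k^2/(16\pi^3\sqrt x)$ elements greater than $x$.
\end{cor}

\begin{rem}
We have not computed the constants in these results, whereas \eqref{JRthm} is explicit for every $k \geq 12$. We also do not determine $\cE_k$ and $\cF_k$ between $ck^{4/3}$ and $X/m_0$. For this reason Theorem~\ref{count} gives an order of magnitude and not an asymptotic formula.
\end{rem}

To construct elements of $\cE_k$ and $\cF_k$, we combine the Eisenstein series with two Poincar\'e series. We work where the coefficients of a Poincar\'e series are dominated by a single Bessel function. This is how the lower bound in \eqref{JRthm} is proved in \cite{JR}, with the series of index $1$; see also Kimmel \cite{Kimmel}.

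To exclude the other indices, we show that near $n = X/m$ any form with nonnegative coefficients behaves like a combination of the Poincar\'e series of index at most $m$. The higher indices are controlled by applying a summation formula to nonnegative test functions, in the spirit of the linear programming bounds of \cite{CE, CT}. We also use the relation between $f(iy)$ and $f(i/y)$, which underlies the upper bound in \eqref{JRthm}.

Section~\ref{back} collects facts about Bessel functions and Poincar\'e series. In Section~\ref{welldef} we show that $\beta_m$ and $\gamma_m$ are well-defined. Section~\ref{lower} contains the constructions. In Section~\ref{upper} we prove Theorem~\ref{main}(b) and then deduce Theorem~\ref{count} and Corollary~\ref{Ak}.

\section{Background}\label{back}

Implied constants are absolute, and $c$ denotes a positive absolute constant that may change from line to line. We will use a large constant $h_0$ and a small constant $\delta \leq 1/h_0$, on which the implied constants do not depend. The weight $k$ is always large in terms of all constants. We call a form \emph{nonnegative} if all of its coefficients are.

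For integers $r \geq 0$ let $\bar r = \max(r,1)$, and for $x > 0$ define
\[
  u_0(x) = \frac{(2\pi\sqrt x)^\nu}{\nu!}, \qquad u_r(x) = J_\nu(4\pi\sqrt{rx}) \quad (r \geq 1).
\]
Thus $u_r(x) = \bar r^{\nu/2} u_0(x)\Lambda(rx)$. Bessel's equation takes the form
\begin{equation}\label{ode}
  \left(x\frac{d}{dx}\right)^2 u_r = \frac{\nu^2}{4}\left(1 - \frac{rx}{X}\right)u_r.
\end{equation}
By \cite[\S 10.21]{DLMF}, we have $\omega_1 > X$ and $\Lambda(x) = \prod_i (1 - x/\omega_i)$. Since $\sum_i 1/\omega_i = -\Lambda'(0) = 4\pi^2/k$, this gives
\begin{equation}\label{Ldecay}
  \Lambda(x') \leq \Lambda(x)\, e^{-4\pi^2(x'-x)/k} \qquad (0 \leq x \leq x' < \omega_1).
\end{equation}
For $z \geq 0$, Landau's inequality \cite{Landau} and \cite[10.14.4]{DLMF} give
\begin{equation}\label{Jbound}
  |J_\nu(z)| \leq \min\left\{ \nu^{-1/3}, (z/2)^\nu/\nu! \right\}.
\end{equation}
The Airy approximation \cite[\S\S 10.19--10.20]{DLMF} states that as $k \to \infty$,
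\begin{equation}\label{airy}
  k^{1/3} u_1\big(Xe^{\tau k^{-2/3}}\big) \longrightarrow 2^{1/3}\,\mathrm{Ai}(-2^{-2/3}\tau)
\end{equation}
uniformly for bounded $\tau$. By \eqref{ode}, the first two derivatives in $\tau$ converge as well. The limit is positive for $\tau \leq 0$ and has infinitely many positive zeros, all simple. Hence
\begin{equation}\label{zeros}
  u_1(X) \asymp k^{-1/3}, \qquad \omega_1 - X \asymp \omega_2 - \omega_1 \asymp k^{4/3}.
\end{equation}
When an integer $m \geq 1$ is understood, we write
\[
  W(x) = -k^{1/3}u_m(x), \qquad L = k^{4/3}/m.
\]
The interval $I_m$ has length $\asymp L$. By \eqref{Jbound} and \eqref{airy}, we have $|W| \ll 1$ everywhere, $W > 0$ on $I_m$, and $W \gg 1$ on the middle third of $I_m$. For $x \neq \alpha_m$ between $X/m$ and the midpoint of $I_m$, we also have
\begin{equation}\label{Wnear}
  \frac{W(x)}{x - \alpha_m} \asymp \frac1L, \qquad \frac{W'(x)}{W(x)} = \frac{1}{x - \alpha_m} + O\left(\frac1L\right).
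\end{equation}

The first lemma describes $u_r$ before it begins to oscillate.

\begin{lemma}\label{growth}
In the range $rx \leq X$, the function $u_r$ is positive and increasing, and
\[
  \frac{xu_r'(x)}{u_r(x)} = \frac\nu2\left(1 - \frac{rx}{X} + \vartheta\right)^{1/2} \leq \frac\nu2, \qquad 0 \leq \vartheta \ll k^{-2/3}.
\]
If $0 \leq r < r'$, then $u_{r'}/u_r$ is decreasing on $(0, X/r']$.
\end{lemma}
\begin{proof}
We have $xu_r'(x)/u_r(x) = \chi(rx)$, where $\chi(x) = \nu/2 - \sum_i x/(\omega_i - x)$. This function decreases on $[0,X]$, which proves the last claim and the bound $\nu/2$. By \eqref{ode},
\[
  \chi(x)^2 = \frac{\nu^2}{4}\left(1 - \frac xX\right) - x\chi'(x).
\]
The function $-x\chi'(x) = \sum_i x\omega_i/(\omega_i - x)^2$ is positive and increasing on $(0,X]$. Its value at $X$ is $\chi(X)^2$, which is $O(k^{4/3})$ by \eqref{airy}. In particular $\chi$ does not vanish on $[0,X]$, so it is positive there.
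\end{proof}

Integrating this with $x = X/s$ shows that for real numbers $b' > b > 0$ with $b \geq r$,
\begin{equation}\label{intgrowth}
  u_r(X/b') \leq u_r(X/b)\exp\left(-\frac{\nu}{2b'^{3/2}}\int_b^{b'}\sqrt{s-r}\,ds\right).
\end{equation}

For $f = \sum a(n)q^n \in M_k$, we write $\lambda(n) = \lambda_f(n) = a(n)\bar n^{-\nu/2}$. We normalize the Poincar\'e series by
\[
  P_r = \bar r^{\nu/2}\sum_{\gamma \in \Gamma_\infty\backslash\SL_2(\Z)} q^r|_k\gamma.
\]
Then $P_0$ is the Eisenstein series $E_k$, and $P_r$ is a cusp form for $r \geq 1$. For $r \geq 0$ and $n \geq 1$ we have \cite[Chapter 3]{Iwaniec}
\[
  \lambda_{P_r}(n) = \delta_{rn} + 2\pi p_r(n), \qquad p_r(n) = \sum_{d=1}^\infty \frac{K(r,n;d)}{d}\,u_r(n/d^2),
\]
where $\delta_{rn}$ is the Kronecker symbol and $K(r,n;d)$ is the Kloosterman sum.

\begin{lemma}\label{poincare}
Let $r \geq 0$ and $n \geq 1$.
\begin{enumerate}
\item[(i)] If $rn \leq 3X$, then $p_r(n) = u_r(n) + O(e^{-k/24}u_r(n/3))$. In particular, if $rn \leq X$, then $p_r(n) = (1 + O(e^{-k/24}))u_r(n) > 0$.
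\item[(ii)] If $r \geq 1$, then $p_r(n) \ll \sqrt{rn}$.
\item[(iii)] On the standard fundamental domain, $(\mathrm{Im}\,z)^{k/2}|P_r(z) - \bar r^{\nu/2}q^r| \ll \bar r^{\nu/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use only $|K(r,n;d)| \leq d$. If $rn \leq 3X$, Lemma~\ref{growth} gives $u_r(n/d^2) \leq (4/d^2)^{\nu/4}u_r(n/4)$ for $d \geq 2$, and
\[
  \log\frac{u_r(n/3)}{u_r(n/4)} \geq \frac\nu2\int_{3/4}^1\sqrt{1-s}\,ds = \frac{\nu}{24}.
\]
This proves (i). For (ii), \eqref{Jbound} shows that the $d$th term is $O(\min\{1, rn/d^2\})$. For (iii), each nontrivial coset has $\mathrm{Im}\,\gamma z \leq 1$. The left side is therefore at most $\bar r^{\nu/2}\sum_{\gamma \neq 1}(\mathrm{Im}\,\gamma z)^2$, and this sum is bounded on the fundamental domain.
\end{proof}

Finally, the transformation law of the Cohen--Kuznetsov series of $f \in M_k$ (see \cite[Section 5.2]{Zagier}), applied to $z \mapsto -1/z$, states that for $x, y > 0$,
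\[
  \sum_{r=0}^\infty a(r)e^{-2\pi ry}\Lambda(rx) = y^{-k}e^{-2\pi x/y}\sum_{n=0}^\infty a(n)e^{-2\pi n/y}\Lambda(-nx/y^2).
\]
Since $\Lambda$ is positive on the negative real axis, every nonnegative form satisfies
\begin{equation}\label{CK}
  \sum_{r=0}^\infty \lambda(r)e^{-tr}u_r(x) \geq 0 \qquad (x, t > 0).
\end{equation}

\section{Well-definedness of $\beta_m$ and $\gamma_m$}\label{welldef}

For integers $0 \leq r < m$, set $h = k^{2/3}(m-r)/m$. If $h \geq h_0$, then $r\omega_2/m < X$ by \eqref{zeros}. In that case we may define $\varphi_r = \log(W/u_r)$ on $I_m$, and Lemma~\ref{growth} gives
\begin{equation}\label{rate}
  \frac{u_r'(x)}{u_r(x)} = \frac{8\pi^2\sqrt h}{L}\left(1 + O(1/h)\right) \qquad (x \in I_m).
\end{equation}

\begin{lemma}\label{concave}
Suppose that $h \geq h_0$, and let $B$ be a nonzero combination of $u_0$ and $u_r$ with nonnegative coefficients. Then $(\log(W/B))'' \leq -cL^{-2}$ on $I_m$. The function $\varphi_r$ has a unique maximum point $\xi_r$, and
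\begin{equation}\label{xi}
  \xi_r - \alpha_m = \frac{L}{8\pi^2\sqrt h}\left(1 + O(h^{-1/2})\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $g(x) = \log\Lambda(rx)$, which is concave. We can write $W/B = -\Lambda(mx)/(s + s'e^{g})$ with $s, s' \geq 0$. With $\theta = s'e^g/(s + s'e^g) \in [0,1]$, we have
\[
  (\log(s + s'e^g))'' = \theta g'' + \theta(1-\theta)g'^2 \geq g''.
\]
The product formula now gives
\[
  (\log(W/B))'' \leq -\sum_{i=1}^\infty\left(\frac{1}{(\omega_i/m - x)^2} - \frac{1}{(\omega_i/r - x)^2}\right),
\]
where the second fraction is omitted if $r = 0$. The summands with $i \geq 2$ are positive. Since $\omega_1/r - \omega_1/m \gg hL$, the first summand is at least $\frac34|I_m|^{-2}$ when $h_0$ is large. This proves the first claim.

The function $\varphi_r$ tends to $-\infty$ at both ends of $I_m$, so it has a unique maximum. By \eqref{Wnear} and \eqref{rate}, on the left half of $I_m$ we have
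\[
  \varphi_r'(x) = \frac{1}{x - \alpha_m} - \frac{8\pi^2\sqrt h}{L} + O\left(\frac1L\right),
\]
and \eqref{xi} follows.
\end{proof}

For $r = 0$ we have $h = k^{2/3}$. Since $(z^{-\nu}J_\nu(z))' = -z^{-\nu}J_k(z)$, in this case $\xi_0 = j_{k,1}^2/(16\pi^2m)$.

Now let $m \leq \delta k^{2/3}$. Then $|I_m| > 1$, and the lemma applies with $r = 0$ and with $r = m-1$. The equations \eqref{defends} say that $\varphi_0(\beta_m) = \varphi_0(\beta_m+1)$ and $\varphi_{m-1}(\gamma_m-1) = \varphi_{m-1}(\gamma_m)$. By strict concavity and the behavior at the ends of $I_m$, each has exactly one solution, and
\[
  \xi_0 - 1 < \beta_m < \xi_0, \qquad \xi_{m-1} < \gamma_m < \xi_{m-1} + 1.
\]
Together with \eqref{xi}, this proves \eqref{lengths}. The bound on the second derivative also shows that, whenever the arguments lie in $I_m$,
\begin{align}
  \varphi_0(x+1) - \varphi_0(x) &= \kappa_1(x)(\beta_m - x), \label{diffbeta}\\
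  \varphi_{m-1}(x) - \varphi_{m-1}(x-1) &= \kappa_2(x)(\gamma_m - x), \label{diffgamma}
\end{align}
with $\kappa_1(x), \kappa_2(x) \geq cL^{-2}$.

\section{Lower bounds on $\cE_k$ and $\cF_k$}\label{lower}

In this section we construct forms with a single negative coefficient. Let $(m,r)$ be either $(1,0)$ or a pair with $m/2 \leq r < m$ and $h \geq h_0$. Put
\[
  x_1 = \frac{3X}{2m+r}, \qquad x_2 = \frac{3X}{m+2r}, \qquad s^* = \frac{u_0(x_1)}{u_r(x_1)}, \qquad \rho = e^{-k/50}.
\]
Then $mx_2 \leq 3X$ and $rx_2 \leq X$. By \eqref{zeros}, we also have
\begin{equation}\label{x12}
  mx_1 - \omega_2 \geq chk^{4/3}, \qquad X - rx_1 \geq chk^{4/3}, \qquad x_2/x_1 \geq 1 + k^{-2/3}.
\end{equation}
For $0 \leq s \leq s^*$, let $B_s = u_0 + su_r$, and let $Q_s = \log(W/B_s)$ on $I_m$.

\begin{prop}\label{criterion}
Let $0 \leq s \leq s^*$, and let $n \in I_m$ be an integer different from $r$ and $m$. Suppose that $Q_s(j) \leq Q_s(n) - 2\rho$ for every other integer $j \in I_m$, and that $Q_s(x_0) \leq Q_s(n)$ for some $x_0$ in the middle third of $I_m$. Then $n \in \cE_k$.
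\end{prop}
\begin{proof}
Write $B = B_s$ and $\sigma = e^{-\rho}W(n)/B(n)$, and consider
\[
  f = \sigma(P_0 + sP_r) + k^{1/3}P_m.
\]
Its constant term is positive. For $j \geq 1$, let $b(j) = \sigma(p_0(j) + sp_r(j)) + k^{1/3}p_m(j)$. Then $\lambda_f(j) \geq 2\pi b(j)$, with equality for $j = n$. So it suffices to show that $b(n) < 0$ and that $b(j) > 0$ for $j \neq n$.

The hypothesis on $x_0$ gives $\sigma B(x_0) \geq e^{-\rho}W(x_0) \gg 1$. By Lemma~\ref{growth}, $B$ is increasing on $(0,x_2]$, and $u_r'/u_r \leq B'/B \leq \nu/(2x)$ there. Using \eqref{zeros} and \eqref{rate}, we find for large $h_0$ that
\begin{equation}\label{Bsize}
  \sigma B(X/m) \geq e^{-O(k^{1/3})}, \qquad \sigma B(\omega_2/m) \geq ce^{c\sqrt h} \geq 2\sup|W|.
\end{equation}
We consider three ranges.

$\bullet$ If $j \leq X/m$, then $b(j) > 0$ by Lemma~\ref{poincare}(i).

$\bullet$ If $X/m < j \leq x_2$, then Lemma~\ref{poincare}(i) and \eqref{Bsize} give
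\begin{equation}\label{bj}
  b(j) = \sigma B(j)\big(1 + O(e^{-k/25})\big) - W(j).
\end{equation}
Since $W(n) = e^\rho\sigma B(n)$, this is negative for $j = n$. For $j \neq n$ it is positive, because $W(j) \leq e^{-\rho}\sigma B(j)$. This last inequality holds on $I_m$ by hypothesis, to the left of $I_m$ because $W \leq 0$ there, and to the right of $I_m$ by \eqref{Bsize}.

$\bullet$ Let $j > x_2$. We claim that $p_0(j) + sp_r(j) \geq u_0(j)/2$. This is clear if $rj \leq X$. If $rj > X$, then \eqref{Ldecay}, \eqref{zeros} and \eqref{x12} give
\[
  \frac{u_0(j)}{s^*} = \left(\frac{rj}{X}\right)^{\nu/2}u_1(X)\frac{\Lambda(rx_1)}{\Lambda(X)} \geq \left(\frac{rj}{X}\right)^{\nu/2}e^{ck^{1/3}},
\]
while $p_r(j) \ll k(rj/X)^{1/2}$ by Lemma~\ref{poincare}(ii). The claim follows. Since $2\sigma u_0(x_1) \geq \sigma B(x_1) \gg 1$, we conclude that
\[
  b(j) \geq c(j/x_1)^{\nu/2} - O\big(k^{4/3}(j/x_1)^{1/2}\big).
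\]
This is positive, as $j/x_1 \geq 1 + k^{-2/3}$.
\end{proof}

By Lemma~\ref{concave}, $Q_s$ has a unique maximum point, which depends continuously on $s$. For $s = 0$ it is $\xi_0$; for $s = s^*$ we call it $\xi^*$. If this maximum point is an integer $n$, then $Q_s(j) \leq Q_s(n) - cL^{-2}$ for all other integers $j \in I_m$. As $L^{-2} \geq k^{-8/3}$, Proposition~\ref{criterion} applies. Therefore
\begin{equation}\label{sweep}
  \text{every integer } n \notin \{r,m\} \text{ with } \xi_0 \leq n \leq \xi^* \text{ belongs to } \cE_k.
\end{equation}
To locate $\xi^*$, note that if $r \geq m/2$ and $x \in I_m$, then
\[
  \frac{u_0(x)}{s^*u_r(x)} = \frac{\Lambda(rx_1)}{\Lambda(rx)} \leq e^{-chk^{1/3}}
\]
by \eqref{Ldecay} and \eqref{x12}. This proves the first of the estimates
\begin{equation}\label{Qstar}
  Q_{s^*} = \varphi_r + \text{constant} + O\big(e^{-chk^{1/3}}\big), \qquad \xi^* = \xi_r + O\big(Le^{-chk^{1/3}}\big),
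\end{equation}
and the second follows from it since $\varphi_r'' \leq -cL^{-2}$. Both are trivial when $r = 0$.

Large values of $m$ account for all of the small indices.

\begin{prop}\label{initial}
Every positive integer $n \leq ck^{4/3}$ belongs to $\cE_k$.
\end{prop}
\begin{proof}
For $m \geq k^{2/3}$, take $r = \lfloor m(1 - h_0k^{-2/3})\rfloor$, so that $h_0 \leq h \leq h_0 + 1$ and $r \geq m/2$. By \eqref{xi} and \eqref{Qstar}, there is a constant $c' > 0$ depending only on $h_0$ such that
\[
  m\xi_0 \leq \omega_1 + c'k^{4/3}, \qquad m\xi^* \geq \omega_1 + 2c'k^{4/3}.
\]
Suppose that $n \leq k^{4/3}\min\{c'/4, 1/200\}$. Then at least four integers $m$ satisfy $c'k^{4/3} \leq mn - \omega_1 \leq 2c'k^{4/3}$, and all of them exceed $k^{2/3}$. At most one has $m = n$, and at most two have $r = n$. We apply \eqref{sweep} with one of the others.
\end{proof}

Small values of $m$ give the intervals in Theorem~\ref{main}.

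\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $r = m-1$, so that $h = k^{2/3}/m \geq h_0$. Let $\eta \leq 1/1200$ be sufficiently small. Then $\eps_m \geq e^{-\eta k}$, so both $L^{-2}$ and $\eps_mL^{-2}$ are much larger than $\rho$. Also $hk^{1/3} = k/m \geq \max\{k^{1/3}, km^{-3/2}\}$, so the first error term in \eqref{Qstar} is $o(\eps_mL^{-2})$. All integers in $I_m$ exceed $m$, and the middle third of $I_m$ contains an integer. By concavity, Proposition~\ref{criterion} therefore applies as soon as $Q_s(n \pm 1) \leq Q_s(n) - 2\rho$.

$\bullet$ If $\xi_0 \leq n \leq \xi^*$, then $n \in \cE_k$ by \eqref{sweep}.

$\bullet$ If $\xi^* < n \leq \gamma_m - \eps_m$, take $s = s^*$. Then $Q_s(n) - Q_s(n+1) \geq cL^{-2}$ by Lemma~\ref{concave}, and $Q_s(n) - Q_s(n-1) \geq c\eps_mL^{-2}$ by \eqref{diffgamma} and \eqref{Qstar}. So $n \in \cE_k$.

$\bullet$ If $\beta_m + \eps_m \leq n < \xi_0$, take $s = 0$. Then $Q_0(n) - Q_0(n-1) \geq cL^{-2}$ by Lemma~\ref{concave}, and $Q_0(n) - Q_0(n+1) \geq c\eps_mL^{-2}$ by \eqref{diffbeta}. So $n \in \cE_k$.

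It remains to show that $n \in \cF_k$ when $\alpha_m + \eps_m \leq n < \xi_0$. Use the form $f$ in the proof of Proposition~\ref{criterion}, with $s = 0$. By \eqref{Wnear} we have $W(n) \gg \eps_m/L$, so $\sigma u_0(X/m) \geq e^{-2\eta k}$. Since $\frac1{24} - 2\eta \geq \frac1{25}$, the estimate \eqref{bj} still holds for $X/m < j \leq n$. For integers $j < n$ in $I_m$, we have $Q_0(j) \leq Q_0(n) - cL^{-2}$. As before, it follows that $b(j) > 0$ for $1 \leq j < n$ and $b(n) < 0$. Thus $\cN(f) = n$.
\end{proof}

\section{Upper bounds on $\cE_k$ and $\cF_k$}\label{upper}

In this section we prove an approximate formula for the coefficients of a form near its first negative coefficient, and then use it to finish the proofs of the theorems. For $m \geq 1$, define
\[
  H_m = km^{-3/2}, \qquad \Phi_m = \Phi_m(f) = k^{1/3}\sum_{r=0}^m\lambda(r)u_r(X/m).
\]
For $r \leq m$ we have $u_r(X/m) \geq (\bar r/m)^{\nu/2}u_1(X)$, because $\Lambda$ decreases on $[0,X]$. Hence if $a(0), \ldots, a(m)$ are nonnegative, then
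\begin{equation}\label{Phi}
  \lambda(m) \ll \Phi_m, \qquad \sum_{r=0}^m a(r) \ll m^{\nu/2}\Phi_m.
\end{equation}
We also write $\kappa = (k/4\pi e)^{k/2}$, which is the maximum of $s^{k/2}e^{-2\pi s}$ for $s > 0$.

We begin by bounding a nonnegative form in terms of its first few coefficients.

\begin{lemma}\label{apriori}
Let $f \in M_k$ be nonnegative, let $Y_0 \geq 4$, and let $\mathcal G$ be the maximum of $G(y) = y^{k/2}f(iy)$ on $[1/Y_0, Y_0]$. Then for some $Y \in [Y_0/2, Y_0]$,
\[
  \mathcal G \leq 2Y^{k/2}\sum_{r \leq k/Y_0}a(r)e^{-2\pi rY}.
\]
\end{lemma}
\begin{proof}
The function $F(z) = (\mathrm{Im}\,z)^{k/2}|f(z)|$ is invariant under $\SL_2(\Z)$, and $F(z) \leq G(\mathrm{Im}\,z)$ by nonnegativity. Hence $G(y) = G(1/y)$ and
\[
  G(y) = F\left(\frac{-1}{1+iy}\right) \leq G\left(\frac{y}{1+y^2}\right) = G(y + 1/y).
\]
Start from a point of $[1,Y_0]$ at which $G = \mathcal G$ and iterate $y \mapsto y + 1/y$. We reach a point $Y \in [Y_0/2, Y_0]$ with $G(Y) = \mathcal G$. The inequality $G(Y/2) \leq G(Y)$ then gives
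\[
  \sum_{r > k/Y_0}a(r)e^{-2\pi rY} \leq e^{-\pi k/2}f(iY/2) \leq (2e^{-\pi})^{k/2}f(iY) \leq \tfrac12f(iY). \qedhere
\]
\end{proof}

The next proposition is the main step. It shows that nonnegativity forces $\Phi_m$ to decay rapidly for $m$ up to a constant times $k^{2/3}$.

\begin{prop}\label{decay}
There are absolute constants $c_1, \delta_1 > 0$ such that if $f \in M_k$ is nonnegative and $1 \leq m \leq \delta_1k^{2/3}$, then
\[
  \Phi_{m+1} \leq e^{-c_1H_m}\Phi_m, \qquad \lambda(r) \leq \exp(rk^{-1/3})\,\Phi_m \quad (r > m).
\]
Moreover, $\Phi_1 \ll k^{1/3}\lambda(0)u_0(\omega_2)$.
\end{prop}
\begin{proof}
Let $\delta_0$ be a small constant, on which the implied constants below do not depend. Put
\[
  T = \delta_0k^{2/3}, \qquad Y_0 = 4k/T, \qquad t = 4\pi/Y_0 = \pi\delta_0k^{-1/3}, \qquad \delta_1 = \delta_0/2000.
\]
By \eqref{zeros}, we may assume that
\begin{equation}\label{quarter}
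  \omega_2/j \leq X/(j - \tfrac14) \qquad (1 \leq j \leq T).
\end{equation}
Fix $0 \leq m \leq T/2000$. Let $\mu(r) = \lambda(r)e^{-tr}$ and $D = \sup_{r > m}\mu(r)$, which is finite because $\lambda(r)$ has polynomial growth. Set
\[
  Z = k^{1/3}\sum_{r=0}^m\mu(r)\,u_r\left(\frac{\omega_2}{m+1}\right) + \left(\frac{16\pi e}{T}\right)^{k/2}\sum_{r=0}^m a(r).
\]
We will show that $\mu(j) \leq D/2 + O(Z)$ for every $j > m$, so that $D \ll Z$.

First suppose that $m < j \leq T$. Fix, once and for all, a smooth function $\psi \geq 0$ of integral $1$ whose support lies strictly between the first two zeros of the limit in \eqref{airy}. Let
\[
  v_r(\tau) = k^{1/3}u_r\big(Xe^{\tau k^{-2/3}}/j\big), \qquad U_r = \int\psi(\tau)v_r(\tau)\,d\tau.
\]
By \eqref{CK}, we have $\sum_r\mu(r)U_r \geq 0$. By \eqref{airy}, the argument of $u_r$ lies in $I_j$ on the support of $\psi$, and $U_j \leq -c_0$ for an absolute constant $c_0 > 0$.

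For $r < j$, Lemma~\ref{growth} and \eqref{quarter} give $0 \leq U_r \leq k^{1/3}u_r(\omega_2/j)$. If $r \leq m$, this is at most $k^{1/3}u_r(\omega_2/(m+1))$. If $1 \leq r < j$, then \eqref{intgrowth} with $b = r$ and $b' = j - \frac14$ gives
\[
  U_r \ll \exp\big(-cH_j(j-r)^{3/2}\big) \leq \exp\big(-c\delta_0^{-3/2}(j-r)\big).
\]
For $r > j$, equation \eqref{ode} reads $v_r'' = -wv_r$, where
\[
  w(\tau) = \frac{\nu^2}{4k^{4/3}}\left(\frac rje^{\tau k^{-2/3}} - 1\right).
\]
On the support of $\psi$ we have $\tau \asymp 1$, so both $w \gg (r-j)/\delta_0$ and $w \gg r/j$ there. The first four derivatives of $w$ are $O(r/j)$, and hence $O(w)$. Since $v_r \ll 1$ by \eqref{Jbound}, four integrations by parts give
\[
  U_r = \int\left(\frac1w\left(\frac\psi w\right)''\right)''v_r\,d\tau \ll \frac{\delta_0^2}{(r-j)^2}.
\]
For small $\delta_0$, the sum of $|U_r|$ over all $r > m$ with $r \neq j$ is therefore at most $c_0/2$. It follows that $c_0\mu(j) \leq Z + c_0D/2$, as required.

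Now suppose that $j > T$. The number $y = k/(4\pi j) + 1/Y_0$ lies in $[1/Y_0, Y_0]$. In the notation of Lemma~\ref{apriori}, we have
\[
  a(j) \leq \mathcal G\,y^{-k/2}e^{2\pi jy} \leq j^{k/2}e^{tj/2}\,\mathcal G/\kappa.
\]
Since $tT = \pi\delta_0^2k^{1/3} \geq 1$, this gives $\mu(j) \leq \sqrt j\,e^{-tj/2}\mathcal G/\kappa \leq \sqrt T\,e^{-tT/2}\mathcal G/\kappa$. We split the sum in Lemma~\ref{apriori} at $r = m$. For $r > m$ we have $Y^{k/2}a(r)e^{-2\pi rY} \leq \kappa\lambda(r) \leq \kappa e^{tr}D$, and $k/Y_0 = T/4$. Thus
\[
  \frac{\mathcal G}{\kappa} \leq 2\left(\frac{16\pi e}{T}\right)^{k/2}\sum_{r=0}^m a(r) + Te^{tT/4}D.
\]
As $T^{3/2}e^{-tT/4} \to 0$, we again obtain $\mu(j) \leq D/2 + O(Z)$. This proves that $D \ll Z$.

For $m = 0$, this says in particular that $\lambda(1) \ll k^{1/3}\lambda(0)u_0(\omega_2)$, since $u_0(\omega_2) \geq u_1(X) \gg k^{-1/3}$. The bound on $\Phi_1$ follows.

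Let $m \geq 1$. By \eqref{quarter} and \eqref{intgrowth} with $b = m$ and $b' = m + \frac34$, for $r \leq m$ we have
\begin{equation}\label{onestep}
  u_r\left(\frac{X}{m+1}\right) \leq u_r\left(\frac{\omega_2}{m+1}\right) \leq u_r\left(\frac Xm\right)\exp\big(-cH_m\sqrt{m+1-r}\big).
\end{equation}
We also have $t(m+1-r) \leq 5\delta_0^3H_m\sqrt{m+1-r}$ and $16\pi em/T \leq e^{-2}$. For small $\delta_0$, these bounds and \eqref{Phi} give
\[
  e^{t(m+1)}D \ll e^{t(m+1)}Z \ll \big(e^{-cH_m} + e^{t(m+1)-k}\big)\Phi_m \ll e^{-cH_m}\Phi_m.
\]
In particular $\lambda(m+1) \ll e^{-cH_m}\Phi_m$, and then $\Phi_{m+1} \ll e^{-cH_m}\Phi_m$ by \eqref{onestep}. Since $H_m \geq \delta_0^{-3/2}$, we can remove the implied constants by halving $c$ and taking $\delta_0$ small. Then $D \leq \Phi_m$ and $t \leq k^{-1/3}$, which gives the bound on $\lambda(r)$.
\end{proof}

From now on we assume $\delta \leq \delta_1/2$ and $1 \leq m \leq \delta k^{2/3}$, so that $H_m \geq \delta^{-3/2}$ is large. Let
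\[
  \cJ_1 = [X, 3X/2), \qquad \cJ_m = [X/m, X/(m-1)) \quad (m \geq 2).
\]
By \eqref{quarter}, $I_m \subseteq \cJ_m$. Given $f$ and $m$, we write
\[
  B(x) = \sum_{r=0}^{m-1}\lambda(r)u_r(x).
\]

\begin{prop}\label{local}
There is an absolute constant $c_2 > 0$ such that for every nonnegative $f \in M_k$ and every integer $n \in \cJ_m$,
\begin{equation}\label{formula}
  \frac{\lambda(n)}{2\pi} = B(n) + \lambda(m)u_m(n) + O\big(e^{-c_2H_m}k^{-1/3}\Phi_m\big).
\end{equation}
If in addition $a(0) > 0$, then $a(n) > 0$ for all $n \geq 3X/2$.
\end{prop}
\begin{proof}
Let $R = \lceil 3m/2\rceil \leq 2m$, and consider the cusp form
\[
  g = f - \sum_{r=0}^R\lambda(r)P_r = \sum_{r > R}a(r)q^r - \sum_{r=0}^R\lambda(r)\big(P_r - \bar r^{\nu/2}q^r\big).
\]
Put $t = k^{-1/3}$. For $y \geq \sqrt3/2$ and $r > R$, Proposition~\ref{decay} gives
\[
  y^{k/2}a(r)e^{-2\pi ry} \leq \Phi_R\,(ry)^{k/2}e^{-2\pi(1-t)ry}e^{tr(1-2\pi y)} \leq \kappa\Phi_R(1-t)^{-k/2}e^{-tr}.
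\]
The sum of these terms is at most $\kappa\Phi_R\exp(k^{2/3})$. By \eqref{Phi}, we also have $\sum_{r \leq R}a(r) \ll \kappa\Phi_R$. Lemma~\ref{poincare}(iii) now shows that
\[
  (\mathrm{Im}\,z)^{k/2}|g(z)| \ll \kappa\Phi_R\exp(k^{2/3})
\]
on the fundamental domain, and hence everywhere. Next, $R - m \geq m/2$ applications of Proposition~\ref{decay} give $\Phi_R \leq \exp(-c_1km^{-1/2}/6)\Phi_m$. Here $km^{-1/2} \geq \delta^{-1/2}k^{2/3}$. Computing the $n$th coefficient of $g$ on the line $\mathrm{Im}\,z = k/(4\pi n)$, we obtain for small $\delta$ and all $n \geq 1$ that
\begin{equation}\label{remainder}
  \lambda_g(n) \ll \sqrt n\,\Phi_R\exp(k^{2/3}) \leq \sqrt n\,\exp(-c_1km^{-1/2}/12)\,\Phi_m.
\end{equation}

If $n \in \cJ_m$, then $R < n \leq 3X/R$. By Lemma~\ref{poincare}(i) and the inequality $u_r(n/3) \leq u_r(X/R)$ for $r \leq R$,
\[
  \frac{\lambda(n)}{2\pi} = \sum_{r=0}^R\lambda(r)u_r(n) + O\big(e^{-k/24}k^{-1/3}\Phi_R\big) + \frac{\lambda_g(n)}{2\pi}.
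\]
The last two terms fit into the error term of \eqref{formula}. So do the terms with $m < r \leq R$: by \eqref{Jbound}, \eqref{Phi} and Proposition~\ref{decay}, their sum is
\[
  \ll k^{-1/3}\sum_{r=m+1}^R\Phi_r \ll k^{-1/3}e^{-c_1H_m}\Phi_m.
\]

For the last claim take $m = 1$ and $R = 2$. For $n \geq 3X/2$, Lemma~\ref{poincare}, \eqref{remainder} and Proposition~\ref{decay} give
\[
  \lambda(n) = 2\pi\lambda(0)p_0(n) + O(\sqrt n\,\Phi_1) \geq \lambda(0)u_0(\omega_2)\left((n/\omega_2)^{\nu/2} - O(k^{1/3}\sqrt n)\right).
\]
This is positive, since $n/\omega_2 \geq 1.4$.
\end{proof}

We record a consequence of \eqref{formula}. Suppose that $a(0), \ldots, a(m)$ are nonnegative and that \eqref{formula} holds at some $n \in \cJ_m$ with $a(n) \leq 0$. Since $B$ is nondecreasing on $\cJ_m$, we have $k^{-1/3}\Phi_m \ll B(n) + k^{-1/3}\lambda(m)$. As $e^{-c_2H_m}$ is small, it follows that
\begin{equation}\label{Bsmall}
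  B(X/m) \leq B(n) \ll k^{-1/3}\lambda(m).
\end{equation}

We now extend the formula to forms that are nonnegative only up to a point.

\begin{prop}\label{partial}
Suppose that $f \in M_k$ and $X/m \leq \cN(f) < \infty$. Then $\cN(f) < 3X/2$, and \eqref{formula} holds for $f$ at every integer $n \in \cJ_m$.
\end{prop}
\begin{proof}
The coefficients of $E_k$ are positive, and the ratios $-\lambda_f(n)/\lambda_{E_k}(n)$ tend to $-a(0) \leq 0$ as $n \to \infty$. So these ratios attain a positive maximum $\theta$, at some $n' \geq \cN(f)$. The form $f^* = f + \theta E_k$ is nonnegative, its constant term is at least $\theta$, and its coefficient of $q^{n'}$ is zero. By Proposition~\ref{local}, $n' < 3X/2$. This proves the first claim, and shows that $n' \in \cJ_j$ for some $j \leq m$.

Applying \eqref{Bsmall} to $f^*$ at $n'$ gives
\[
  \theta u_0(X/j) \ll k^{-1/3}\big(\lambda_f(j) + \theta\lambda_{E_k}(j)\big).
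\]
Since $\lambda_{E_k}(j) \ll u_0(j) \leq u_0(X/j)$, the last term can be absorbed into the left side. Hence $\theta u_0(X/j) \ll \lambda_f(j)u_j(X/j)$. As $u_j/u_0$ is decreasing, we get
\[
  \theta u_0(X/m) \ll \lambda_f(j)u_j(X/m) \leq k^{-1/3}\Phi_m(f).
\]
Also $\Phi_m(E_k) \ll k^{1/3}u_0(X/m) + mu_0(m) \ll k^{1/3}u_0(X/m)$. So both $\Phi_m(\theta E_k)$ and $\Phi_m(f^*)$ are $O(\Phi_m(f))$. We now apply \eqref{formula} to the nonnegative forms $f^*$ and $\theta E_k$ and subtract.
\end{proof}

We can now complete the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that $n = \cN(f) \geq X/m_0$. By Proposition~\ref{partial}, $n \in \cJ_m$ for some $m \leq m_0$, and \eqref{formula} holds on $\cJ_m$. If $\lambda(m) = 0$, then \eqref{Bsmall} and \eqref{formula} give $a(n) = 0$, which is false. So we may rescale $f$ to make $\lambda(m) = k^{1/3}$. Then $k^{-1/3}\Phi_m \ll 1$ by \eqref{Bsmall}. With $\zeta = e^{-c_2H_m/2}$, formula \eqref{formula} gives
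\begin{equation}\label{twosided}
  B(n) \leq W(n) + \zeta, \qquad B(j) \geq W(j) - \zeta \quad \text{if } j \in \cJ_m \text{ and } a(j) \geq 0.
\end{equation}
Let $h = k^{2/3}/m = H_m^{2/3}$, so that $L = km^{-1/2}\sqrt h$. If $\eta \leq c_2/16$ and $\delta$ is small, any quantity that is $O(L\zeta^{1/4})$ is at most $\eps_m$. We treat the three endpoints in turn.

$\bullet$ Since $B(n) \geq 0$, we have $W(n) \geq -\zeta$. By \eqref{Wnear}, $n \geq \alpha_m - O(L\zeta)$.

$\bullet$ Suppose that $n > \gamma_m$, and let $j = \lfloor\gamma_m\rfloor < n$. Then $a(j) \geq 0$, and $W(j) \asymp h^{-1/2}$ by \eqref{lengths} and \eqref{Wnear}. By Lemma~\ref{growth}, $B/u_{m-1}$ is nondecreasing on $\cJ_m$. So \eqref{twosided} gives
\[
  W(n) + \zeta \geq (W(j) - \zeta)\frac{u_{m-1}(n)}{u_{m-1}(j)}.
\]
The quotient on the right is at least $1$, so $W(n) \geq ch^{-1/2}$. If $n \geq \omega_2/m$, the quotient is at least $e^{c\sqrt h}$ by \eqref{rate}, which contradicts $W(n) \ll 1$ as $h$ is large. Hence $n \in I_m$, and taking logarithms gives
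\[
  \varphi_{m-1}(j) - \varphi_{m-1}(n) \leq O(\zeta\sqrt h).
\]
Summing \eqref{diffgamma} over $x = j+1, \ldots, n$ shows that the left side is at least $c(n - \gamma_m)^2L^{-2}$. Therefore $n - \gamma_m \ll L\zeta^{1/4}$.

$\bullet$ Suppose that $a(n)$ is the only negative coefficient of $f$, and that $n < \beta_m$. By \eqref{lengths} and the first case, $\beta_m - n \ll L(k^{-1/3} + \zeta)$. This is $O(L\zeta^{1/2})$ if $\zeta \geq k^{-2/3}$, so assume that $\zeta < k^{-2/3}$. Let $j = \lceil\beta_m\rceil > n$. Then $a(j) \geq 0$ and $W(j) \asymp k^{-1/3}$. Also $j - n \ll k/m$, so $u_0(j) \asymp u_0(n)$. By Lemma~\ref{growth}, $B/u_0$ is nonincreasing on $\cJ_m$. So \eqref{twosided} gives
\[
  W(n) + \zeta \geq (W(j) - \zeta)\frac{u_0(n)}{u_0(j)}.
\]
It follows that $W(n) \geq ck^{-1/3}$, so $n \in I_m$, and
\[
  \varphi_0(j) - \varphi_0(n) \leq O(\zeta k^{1/3}) = O(\zeta^{1/2}).
\]
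Summing \eqref{diffbeta} over $x = n, \ldots, j-1$ shows that the left side is at least $c(\beta_m - n)^2L^{-2}$. Therefore $\beta_m - n \ll L\zeta^{1/4}$.
\end{proof}

Theorem~\ref{count} follows by adding up the lengths of the intervals.

\begin{proof}[Proof of Theorem~\ref{count}]
The first inclusion is Proposition~\ref{initial}. By Theorem~\ref{main}(b) and \eqref{lengths},
\[
  |\cF_k| \ll \frac{X}{m_0} + \sum_{m=1}^{m_0}\frac{k}{\sqrt m} \ll k^{4/3}.
\]
In the affine space of forms with constant term $1$, the polytope of nonnegative forms is cut out by the inequalities $a(n) \geq 0$ with $n \in \cF_k$. All of these are strict at $E_k$, so the polytope has full dimension and at most $|\cF_k|$ facets. An inequality with $n \in \cE_k$ is not implied by the others, so it defines a facet that no other index defines. Thus there are at least $|\cE_k|$ facets.
\end{proof}

We finish with the corollary.

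\begin{proof}[Proof of Corollary~\ref{Ak}]
The bounds on $A(k) = \max\cF_k$ follow from Theorem~\ref{main}, since $\eps_1 = ke^{-\eta k}$, $\gamma_1 - \alpha_1 \asymp k$, and the intervals with $m \geq 2$ lie below $X$.

Let $m = 1$, so that $\xi_0 = j_{k,1}^2/(16\pi^2)$. By \eqref{xi} and \eqref{zeros}, the points of $[\xi_0 - 1, \xi_0 + 1]$ are at distance $\gg k$ from every $\omega_i$. Since $\varphi_0''(x) = -\sum_i(\omega_i - x)^{-2}$, the function $\varphi_0''$ is constant on this interval up to a factor $1 + O(1/k)$. The equations $\varphi_0'(\xi_0) = 0$ and $\varphi_0(\gamma_1 - 1) = \varphi_0(\gamma_1)$ then give $\gamma_1 = \xi_0 + \frac12 + O(1/k)$.

Finally, the intervals that lie beyond $x$ are those with $m \leq N$, for some $N \sim X/x$. Here $N \to \infty$ and $N = o(k^{2/3})$, so $\eps_m = o(km^{-1/2})$ uniformly for these $m$. By Theorem~\ref{main} and \eqref{lengths}, the number of elements greater than $x$ in either set is
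\[
  (1 + o(1))\sum_{m \leq N}\frac{k}{8\pi^2\sqrt m} + O(k\log N) \sim \frac{k\sqrt N}{4\pi^2} \sim \frac{k^2}{16\pi^3\sqrt x}. \qedhere
\]
\end{proof}

\end{document}
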